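# BOUNDING CHAINS UP TO THE UNIQUENESS THRESHOLD

Claude

*Autonomous unpublished manuscript*

Huber showed that a bounding chain for the hard core gas model on graphs of maximum degree $\Delta$ detects complete coupling quickly when $\lambda<2/(\Delta-2)$. For each fixed $\Delta$, we construct a bounding chain for the Gibbs sampler that does so in $O(n\log n)$ updates for every fugacity below the uniqueness threshold $\lambda_c(\Delta)\sim e/\Delta$. This threshold is optimal unless NP = RP. We also prove that Huber's original chain can need exponential time below $\lambda_c$. The construction applies to coupling independent spin systems in general. For proper colorings it needs $11\Delta/6$ colors, or $1.809\Delta$ for large $\Delta$, where the best previous bounding chain needed more than $2.5\Delta$.

**1. Introduction.** A bounding chain follows all trajectories of a Markov chain at once by recording, for each node of a graph, a set of colors that the node might hold. When every set is a singleton, the trajectories have met. This certifies that the chain has mixed, and coupling from the past (CFTP) [21] turns the certificate into an exact sample. The method is due to Huber [14] and to Häggström and Nelander [12].

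The ranges in which bounding chains are known to work have fallen behind those of other methods. For the hard core model on general graphs, Huber's condition $\lambda<2/(\Delta-2)$ is, as far as we know, still the best. For $k$-colorings, his condition $k\ge\Delta(\Delta+2)$ was improved to $3\Delta$ [2], then to $(8/3+o(1))\Delta$ [15], and then to $(2.5+o(1))\Delta$ by Ding, Liu, Yin and Zhou [7]. The last paper shows that $2.5\Delta$ is a barrier for bounding chains that contract at every update, and asks whether fast complete coupling requires stronger conditions than rapid mixing.

We show that coupling independence, a standard sufficient condition for rapid mixing, is enough. As in [2, 7, 15], the nodes are updated in an order fixed in advance. Our complete coupling and bounding chain process these updates in groups of bounded size.

Block constructions are known on lattices [13, 24] and for spin glasses on sparse random graphs [20]. The lattice arguments use the fact that a large block has a relatively small boundary. On a general graph this fails, and a block update may create more uncertainty than it removes. We ask each block to settle only its center, and we repair the rest of the block by a recursive scan.

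Perfect samplers that do not use bounding chains already exist in these ranges. Liu, Wang, Yin and Zhou [18] take linear expected time for the hard core model when $\lambda<\lambda_c$, and for coupling independent systems with positive weights. Combining [11] with [19] gives polynomial time for $k\ge\Delta+2$ colors. We do not improve those sequential running times, and our constants are very large. What is new is the bounding chain itself. Because it is local, it also gives exact distributed sampling in $O(\log n)$ rounds.

Section 2 states the general theorem and Sections 3 and 4 prove it. Sections 5 to 7 treat the individual models.

**2. Bounding chains.** We use the terminology of [14]. A *complete coupling* for a Markov chain on a subset of $C^V$ is a random map $\phi$ such that, for every state $x$, $\phi(x)$ is distributed as one step from $x$. Different steps use independent copies of $\phi$.

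A bounding state $Y$ gives each node a set $Y(v)\subseteq C$. It *bounds* $x$ if $x(v)\in Y(v)$ for all $v$. A node is *known* if $|Y(v)|=1$ and *unknown* otherwise. A *bounding chain* starts with $Y(v)=C$ for all $v$, and moves from $Y$ to a state that bounds $\phi(x)$ whenever $Y$ bounds $x$. It *detects complete coupling* when all nodes are known.

Let $G=(V,E)$ have $n$ nodes and maximum degree at most $\Delta$, where $\Delta\ge2$. Write $d(u,v)$ for graph distance and $N_r(v)$ for the ball of radius $r$ about $v$, so that $|N_r(v)|\le\Delta^{r+1}$. Fix a set $C$ of $k\ge2$ colors, nonnegative node weights $\psi(c)$ and nonnegative symmetric edge weights $\psi(c,c')$. The target distribution is

$$\pi(x)\propto\prod_{v\in V}\psi(x(v))\prod_{\{u,v\}\in E}\psi(x(u),x(v)).$$

For $U\subseteq V$ and any coloring $x$ of $V\setminus U$, let $\pi_U^x$ be the distribution on $C^U$ proportional to the product of the factors that involve a node of $U$. Let $\pi^x_{U,v}$ be its marginal at $v$. We make three assumptions.

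**(A1)** For any list $c_1,c_2,\ldots$ of at most $\Delta$ colors, some color $c$ has $\psi(c)\prod_i\psi(c,c_i)>0$. By greedy coloring, every $\pi_U^x$ is then well defined.

**(A2)** The support of every $\pi_U^x$ is connected under changes of a single node.

**(A3)** There is $L\ge1$ such that, whenever $x$ and $y$ differ at one node, $\pi_U^x$ and $\pi_U^y$ have a coupling with at most $L$ disagreements in expectation.

Assumption (A3) is *coupling independence*, introduced by Chen and Zhang [6] and used in this form in [5].

A Gibbs update redraws the color of one node from its conditional distribution. A *scan* is a finite sequence of nodes, and one step of the Gibbs sampler with that scan updates these nodes in order. Such a step preserves $\pi$.

THEOREM 1. *Assume* (A1)–(A3). *There are a scan, a complete coupling for the Gibbs sampler with that scan, and a bounding chain, such that each node is unknown after $t$ steps with probability at most $2^{-t}$. In particular, complete coupling is detected within $\lceil\log_2n\rceil+\theta$ steps with probability at least $1-2^{-\theta}$, for every integer $\theta\ge0$.*

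*The scan visits each node $O(1)$ times and can be found in $O(n)$ time. One step of the bounding chain takes $O(n)$ time, and consists of $O(1)$ parallel rounds of updates of bounded radius. The implied constants depend only on $\Delta$, $L$ and the weights.*

Hence CFTP returns an exact sample from $\pi$ in $O(n\log n)$ expected time. We count a comparison of a uniform variate with a fixed constant as one operation.

**3. The influence of unknown nodes.** We need to bound how far a marginal can move when many nodes are unknown at the same time. Throughout, $\|\mu-\nu\|$ denotes total variation distance, and constants depend only on $\Delta$, $L$ and the weights.

LEMMA 1. *There is a constant $b>0$ with the following property. For $v\in U$, we have $\pi^x_{U,v}(c)\ge b$ if*

$$\psi(c)\prod_{u\notin U,\ \{u,v\}\in E}\psi(c,x(u))>0,$$

*and $\pi^x_{U,v}(c)=0$ otherwise.*

PROOF. The second claim is clear. For the first, condition on the colors of $U\setminus N_1(v)$. Give $v$ the color $c$, and use (A1) to color the rest of $U\cap N_1(v)$ greedily with positive weight. This set has at most $k^{\Delta+1}$ colorings, and at most $(\Delta+1)^2$ factors involve it. So we may take $b=k^{-\Delta-1}(\psi_-/\psi_+)^{(\Delta+1)^2}$, where $\psi_-\le1\le\psi_+$ bound the positive weights. □

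For distinct $u,v\in U$, let $I_U^x(u,v)$ be the largest total variation distance between the marginals of $v$ under $\pi_U^x$ conditioned on two possible colors of $u$. The next lemma is essentially due to Chen, Feng, Guo, Zhang and Zou [5].

LEMMA 2. *Let $r_0=\lceil2L\rceil$. For all $U$, $x$, $v\in U$ and $r\ge1$,*

$$\sum_{u\in U:\ d(u,v)=r}I_U^x(u,v)\le\frac{k^2L}{b}\,2^{-\lfloor(r-1)/r_0\rfloor}.\tag{1}$$

PROOF. Let $F(\ell)$ be the least number with this property: whenever $x$ and $y$ differ only at $z\notin U$, some coupling of $\pi_U^x$ and $\pi_U^y$ has at most $F(\ell)$ expected disagreements at distance more than $\ell$ from $z$. Then $F(0)\le L$.

In the coupling from (A3), there is a radius $r\in\{1,\ldots,r_0\}$ with at most $1/2$ expected disagreements at distance exactly $r$ from $z$. Keep the coupled colors in $N_r(z)$. The two conditional laws outside this ball differ only through the disagreements at distance $r$. Change these one at a time and compose the couplings that define $F(\ell)$. This gives $F(\ell+r_0)\le F(\ell)/2$, so $F(\ell)\le L2^{-\lfloor\ell/r_0\rfloor}$.

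Now let $\sigma\sim\pi_U^x$. For possible colors $a$ of $u$ and $c$ of $v$, Bayes' rule and Lemma 1 give

$$\begin{aligned}&|P(\sigma(v)=c\mid\sigma(u)=a)-P(\sigma(v)=c)|\\&\qquad\le\frac{P(\sigma(v)=c)}{b}\,|P(\sigma(u)=a\mid\sigma(v)=c)-P(\sigma(u)=a)|.\end{aligned}$$

Summing over $c$ gives $I_U^x(u,v)\le I_U^x(v,u)/b$. There are at most $k^2$ pairs of colors for $v$. For each pair, the distances between the resulting marginals, summed over the nodes $u$ in (1), total at most $F(r-1)$. □

In the next lemma, the important point is that the weights do not depend on $y$.

LEMMA 3. *There are constants $M$ and $\rho\in(0,1)$ with the following property. For all $U$, $x$ and $v\in U$, there are weights $w(u)\ge0$ such that*

$$\sum_{u:\ d(u,v)\ge r}w(u)\le M\rho^r\qquad\text{for all }r\ge0,\tag{2}$$

*and, for every coloring $y$ of $V\setminus U$,*

$$\|\pi^x_{U,v}-\pi^y_{U,v}\|\le\sum_{u\notin U:\ y(u)\ne x(u)}w(u).\tag{3}$$

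The proof reveals a sphere in random order, an idea related to those in [1, 5, 18]. For systems with positive weights, the probe probabilities of the local sampler in [18] satisfy an inequality like (3).

PROOF. Choose $r_1$ so that the right side of (1) at $r=r_1$ is at most $1/(4+4r_1\ln\Delta)$. Let $D$ be the set where $x$ and $y$ differ, and suppose first that $d(v,D)>r_1+1$.

List the nodes of $U$ at distance $r_1$ from $v$ in a uniformly random order $u_1,\ldots,u_N$, where $N\le\Delta^{r_1}$. Color them by an independent sample from $\pi_U^x$. Put $U_i=U\setminus\{u_1,\ldots,u_i\}$, and let $x_i$ and $y_i$ extend $x$ and $y$ by these same colors on $u_1,\ldots,u_i$. Define

$$I_i^x=I_{U_{i-1}}^{x_{i-1}}(u_i,v),\qquad I_i^y=I_{U_{i-1}}^{y_{i-1}}(u_i,v),\qquad e_i=\|\pi^{x_{i-1}}_{U_{i-1},u_i}-\pi^{y_{i-1}}_{U_{i-1},u_i}\|.$$

Given the first $i-1$ nodes and their colors, $u_i$ is uniform among the $N-i+1$ that remain. Since $\sum_{i\le N}1/i\le1+r_1\ln\Delta$, Lemma 2 gives

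$$\sum_iE[I_i^x]\le\frac14,\qquad\sum_iE[I_i^y]\le\frac14.\tag{4}$$

Let $\nu_i=\pi^{y_i}_{U_i,v}$. Then $\nu_0=\pi^y_{U,v}$. The sphere separates $v$ from $D$, so $\nu_N=\pi^{x_N}_{U_N,v}$ and $E[\nu_N]=\pi^x_{U,v}$.

Condition on $u_i$ and on the earlier nodes and colors. Both $\nu_{i-1}$ and the conditional mean of $\nu_i$ are mixtures of the same distributions, one for each color of $u_i$. The mixing weights are the two marginals in the definition of $e_i$. These have the same support by Lemma 1, because $u_i$ has no neighbor in $D$. The two mixtures are therefore within $I_i^ye_i$ of each other. Summing over $i$,

$$\|\pi^x_{U,v}-\pi^y_{U,v}\|\le\sum_iE[I_i^ye_i].\tag{5}$$

Let $s(r)$ be the largest value of the left side over all $U,x,y,v$ with $d(v,D)>r$. By (4) and (5), $s(r)\le s(r-r_1)/4$ for $r\ge r_1+1$. So there are a constant $r_2\ge r_1+1$ and a constant $s_0\ge s(r_2)$ with $2\Delta^{r_1}s_0\le1/4$.

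If $d(v,D)>r_2$, the triangle inequality gives $I_i^y\le I_i^x+2s_0$. Otherwise we bound the total variation distance by 1. In every case,

$$\|\pi^x_{U,v}-\pi^y_{U,v}\|\le|D\cap N_{r_2}(v)|+\sum_iE[(I_i^x+2s_0)e_i].\tag{6}$$

Define a nonnegative matrix $Q$ on triples $(U,x,v)$. Its entry from $(U,x,v)$ to a triple $z$ is

$$\sum_iE\big[(I_i^x+2s_0)\mathbf 1\{(U_{i-1},x_{i-1},u_i)=z\}\big].$$

This matrix does not depend on $y$. Its row sums are at most $1/2$, and each transition moves the distinguished node a distance $r_1$. Put

$$w(u)=\sum_{j\ge0}\ \sum_{(U',x',v')}Q^j\big((U,x,v),(U',x',v')\big)\,\mathbf 1\{u\in N_{r_2}(v')\}.$$

Each $e_i$ has the same form as the left side of (6), with the same changes on the same set $D$. Iterating (6) therefore proves (3). The $j$th term of $w$ has total weight at most $2^{-j}\Delta^{r_2+1}$ and is supported on $N_{jr_1+r_2}(v)$. This proves (2) with $\rho=2^{-1/r_1}$. □

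**4. A nested scan for the Gibbs sampler.** We choose constants in the following order. Put

$$M_1=4k(M+1)/b,\qquad\Lambda=6M_1.$$

Choose $r_3$ with $M_1\rho^{r_3}\le1/6$, and put $J=\Delta^{r_3}$. Then choose $R\ge r_3$ with $M_1\rho^R\Lambda^J\le1/6$. Finally put

$$\varepsilon=\tfrac12\min\{b,\rho^R\Delta^{-R-2}\},\qquad\Gamma=\Delta^{R+2}\Lambda^J,\qquad q=\lceil\log_2(2\Gamma)\rceil.$$

Greedily give each node a *level* $i(v)\in\{1,\ldots,J\}$ so that distinct nodes of equal level are at distance at least $r_3$. Split each level greedily into $\Delta^{2R+2}$ classes, possibly empty, so that distinct nodes of one class are at distance more than $2R+1$. List all the classes as $W_1,\ldots,W_K$ in nondecreasing order of level, and set

$$F_j=W_1\cup\cdots\cup W_{j-1}.$$

The *block* with center $v\in W_j$ is $A=N_R(v)\setminus F_j$. A *block update* consists of $m$ sweeps of Gibbs updates through $A$ in a fixed order. Let $\mathbf K_A(x,\cdot)$ be the resulting law on $C^A$. It is defined for every $x\in C^V$, and depends only on the colors in $N_{R+1}(v)$.

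After one sweep, the coloring of $A$ lies in the support of $\pi_A^x$. On that support the sweep is irreducible and aperiodic, by (A2). Only finitely many colored graphs can occur as $N_{R+1}(v)$. So there is a constant $m\ge1$ such that

$$\|\mathbf K_A(x,\cdot)-\pi_A^x\|\le\varepsilon\qquad\text{for all blocks }A\text{ and all }x.\tag{7}$$

The complete coupling decides the center first. Fix an order on the colors and on the colorings of $A$.

> *Complete coupling for a block update with center $v$*
> 1. **Choose** $\xi_1,\xi_2$ independently and uniformly from $[0,1]$
> 2. **Let** $\phi(x)(v)$ be the $\xi_1$-quantile of the marginal of $\mathbf K_A(x,\cdot)$ at $v$
> 3. **Let** $\phi(x)$ on $A\setminus\{v\}$ be the $\xi_2$-quantile of $\mathbf K_A(x,\cdot)$ conditioned on that color at $v$
> 4. **Let** $\phi(x)$ equal $x$ outside $A$

The bounding chain is obtained by the general recipe of [14]. It takes constant time, since only the colorings of $N_{R+1}(v)$ need to be examined.

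> *Bounding chain for a block update*
> 1. **Choose** $\xi_1,\xi_2$ as above, giving $\phi$
> 2. **For** all $u\in A$ simultaneously, let $Y(u)\leftarrow\{\phi(y)(u):Y\text{ bounds }y\}$

*Round $j$* performs a block update at every $v\in W_j$. None of these updates reads a node that another one changes, so they can run in parallel. One step of our Gibbs sampler is Scan(1), defined recursively.

> *Scan$(j)$*
> 1. **If** $j>K$, return
> 2. **Repeat** $q$ times
> 3. &emsp;**Run** round $j$
> 4. &emsp;**Run** Scan$(j+1)$

Scan(1) has at most $2q^K$ rounds. This gives the claims about cost in Theorem 1.

PROOF OF THEOREM 1. Run one copy $X$ of the Gibbs sampler from a fixed state, using the same maps as the bounding chain. Then $Y$ always bounds $X$. Condition on the state of $X$ after every block update in the first $t$ steps. This restricts each pair $(\xi_1,\xi_2)$ to a rectangle, and the pairs for different updates remain independent.

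At any given moment, let $\delta(u)$ be the conditional probability that $u$ is unknown. For $S\subseteq V$, put

$$\|\delta\|_S=\max_{u\in S}\Lambda^{-i(u)}\delta(u),$$

with $\|\delta\|_\varnothing=0$. We first study one block update, and then the recursion.

Consider an update with center $v\in W_j$ and block $A$. Just before it, let $x$ be the state of $X$ and let $D$ be the set of unknown nodes. Take the weights $w$ that Lemma 3 gives for $A$, $x$ and $v$. By (3) and (7), for every $y$ bounded by $Y$, the marginals at $v$ of $\mathbf K_A(y,\cdot)$ and $\mathbf K_A(x,\cdot)$ are within

$$\eta=\sum_{u\in D}\Big(w(u)\mathbf 1\{u\notin A\}+2\varepsilon\mathbf 1\{u\in N_{R+1}(v)\}\Big)$$

of each other. Here we use that they are equal when $D$ misses $N_{R+1}(v)$.

So $v$ is unknown afterward only if $\xi_1$ is within $\eta$ of one of the $k-1$ interior breakpoints of the distribution function for $x$. Under the conditioning, $\xi_1$ is uniform on the interval belonging to the new color of $X$ at $v$. That color was produced by a Gibbs update, so it satisfies the condition of Lemma 1. By (7), its interval has length at least $b-\varepsilon\ge b/2$. Given $Y$, the probability that $v$ is unknown afterward is therefore at most $4k\eta/b$.

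The weights are determined by $x$, on which we have conditioned. Averaging over $Y$, the new value at the center satisfies

$$\delta'(v)\le\sum_ua(u)\delta(u),\qquad a(u)=\frac{4k}{b}\Big(w(u)\mathbf 1\{u\notin A\}+2\varepsilon\mathbf 1\{u\in N_{R+1}(v)\}\Big).$$

A node of $N_R(v)\setminus A$ lies in $F_j$, so its level is at most $i(v)$. Thus the nodes fall into three groups, and (2) with the choice of $\varepsilon$ bounds the total of $a$ on each.

- The nodes in $A$ or outside $N_R(v)$ have total at most $M_1\rho^R$.
- The other nodes of level $i(v)$ are at distance at least $r_3$ from $v$, and have total at most $M_1\rho^{r_3}$.
- The remaining nodes have level less than $i(v)$, and total at most $M_1$.

It follows that

$$\Lambda^{-i(v)}\delta'(v)\le\Big(M_1\rho^R\Lambda^J+M_1\rho^{r_3}+\frac{M_1}{\Lambda}\Big)\|\delta\|_V\le\frac12\|\delta\|_V.$$

Any other node of $A$ is known afterward if all of $N_{R+1}(v)$ was known before. Its new value of $\delta$ is thus at most $\Gamma\|\delta\|_V$. Altogether, round $j$ leaves $\delta$ unchanged on $F_j$ and gives

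$$\|\delta'\|_{W_j}\le\tfrac12\|\delta\|_V,\qquad\|\delta'\|_V\le\Gamma\|\delta\|_V.\tag{8}$$

We claim that if a call to Scan$(j)$ begins with $\delta$ and ends with $\delta''$, then

$$\|\delta''\|_V\le\max\big\{\|\delta\|_{F_j},\ 2^{-q}\|\delta\|_V\big\}.\tag{9}$$

This is trivial for $j=K+1$, since $F_{K+1}=V$. Suppose it holds for $j+1$. The number $f=\|\delta\|_{F_j}$ does not change during Scan$(j)$. Let $z$ be the norm on $V$ at the start of one pass through lines 3 and 4.

After line 3, (8) bounds the norm on $F_{j+1}=F_j\cup W_j$ by $\max\{f,z/2\}$, and the norm on $V$ by $\Gamma z$. After line 4, the induction hypothesis bounds the norm on $V$ by

$$\max\{f,\ z/2,\ 2^{-q}\Gamma z\}=\max\{f,z/2\}.$$

Applying this $q$ times proves (9).

Since $F_1$ is empty, each step multiplies $\|\delta\|_V$ by at most $2^{-q}\le1/(2\Lambda^J)$. Initially $\|\delta\|_V\le1$. After $t\ge1$ steps we therefore have $\delta(u)\le2^{-t}$ for every $u$. Averaging over $X$ and taking a union bound over the nodes completes the proof. □

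**5. The hard core gas model.** Here $\pi$ gives each independent set $S$ probability proportional to $\lambda^{|S|}$. For $\Delta\ge3$, the uniqueness threshold is

$$\lambda_c(\Delta)=\frac{(\Delta-1)^{\Delta-1}}{(\Delta-2)^\Delta}>\frac{e}{\Delta-2}.$$

Weitz [26] gave an approximate counting algorithm for $\lambda<\lambda_c$. For $\lambda>\lambda_c$ there is no polynomial time sampler unless NP = RP [23], and hence no efficient bounding chain. The next theorem therefore leaves only the critical point.

THEOREM 2. *Fix $\Delta\ge3$ and $0<\lambda<\lambda_c(\Delta)$. On every graph of maximum degree at most $\Delta$, the Gibbs sampler with the scan of Section 4 has a bounding chain that detects complete coupling within $O_{\Delta,\lambda}(n(\log n+\theta))$ updates with probability at least $1-2^{-\theta}$.*

PROOF. Assumptions (A1) and (A2) hold because a node can always be emptied. Assumption (A3) is known [4]. We include a short proof, using the recursion of [26] and the potential of [16].

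Each $\pi_U^x$ is the hard core distribution $\pi_H$ of an induced subgraph $H$, with all other nodes empty. Changing $x$ at one node adds or deletes at most $\Delta$ nodes of $H$. So it is enough to bound $\omega(H,v)$, the least expected number of disagreements in a coupling of $\pi_H$ and $\pi_{H-v}$.

Let $v_1,v_2,\ldots$ be the neighbors of $v$ in $H$, and put $H_i=H-\{v,v_1,\ldots,v_{i-1}\}$. Let $p$ and $p_i$ be the probabilities that $v$ is occupied under $\pi_H$ and that $v_i$ is occupied under $\pi_{H_i}$. Conditioning on the state of $v$ and deleting its neighbors in turn gives

$$\frac p{1-p}=\lambda\prod_i(1-p_i),\qquad\omega(H,v)\le p\Big(1+\sum_i\omega(H_i,v_i)\Big).\tag{10}$$

Suppose $v$ has at most $d=\Delta-1$ neighbors, and define $z\ge0$ by $(1+z)^{-d}=\prod_i(1-p_i)$. The function $\sqrt{1-e^{-y}}$ is concave for $y\ge0$. Jensen's inequality, with any missing $p_i$ set to 0, gives

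$$\Big(\sum_i\sqrt{pp_i}\Big)^2\le\frac{d^2z/(1+z)}{1+(1+z)^d/\lambda}\le\frac{1+(1+z)^d/\lambda_c}{1+(1+z)^d/\lambda}\le\frac{1+1/\lambda_c}{1+1/\lambda}=:\kappa^2<1.$$

The second inequality holds because the concave function $d^2z/(1+z)$ and the convex function $1+(1+z)^d/\lambda_c$ are tangent at $z=1/(d-1)$.

Each $v_i$ has at most $d$ neighbors in $H_i$. Induction on $|H|$ in (10) now gives $\omega(H,v)\le\sqrt p/(1-\kappa)$ whenever $v$ has at most $d$ neighbors. One more use of (10) gives $\omega(H,v)\le1+\Delta/(1-\kappa)$ for every $v$. So (A3) holds and Theorem 1 applies. □

It is natural to hope that the bounding chain of [14] already works up to $\lambda_c$. We show that it does not.

That chain bounds the Dyer–Greenhill chain [8]. It keeps a set $B$ of nodes known to be occupied and a set $D$ of unknown nodes, starting from $D=V$. A step picks a uniform node $v$. With probability $1/(1+\lambda)$, it removes $v$ from both sets. Otherwise it attempts an insertion, which is marked as a *swap* with probability $p_{\rm swap}$. The outcome depends on the neighbors of $v$ as follows.

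| Neighbors in $B$ | Neighbors in $D$ | Swap | No swap |
|---|---|---|---|
| 0 | 0 | $v$ moves to $B$ | $v$ moves to $B$ |
| 0 | 1 | $v$ moves to $B$, the neighbor leaves $D$ | $v$ moves to $D$ |
| 0 | $\ge2$ | $v$ moves to $D$ | $v$ moves to $D$ |
| 1 | 0 | $v$ replaces the neighbor in $B$ | no change |
| 1 | $\ge1$ | $v$ and its neighbor in $B$ move to $D$ | no change |
| $\ge2$ | any | no change | no change |

Theorem 1 of [14] uses $p_{\rm swap}=1/4$. The value $p_{\rm swap}=0$ gives the Gibbs sampler with a uniformly random node.

THEOREM 3. *Let $p_{\rm swap}\in\{0,1/4\}$. For every sufficiently large even $\Delta$ and $\lambda=2.7/(\Delta+2)<\lambda_c(\Delta)$, there are $c>0$ and arbitrarily large $\Delta$-regular graphs on which this bounding chain detects complete coupling within $e^{cn}$ steps with probability at most $e^{-cn}$.*

PROOF. Write $\Delta=2d-2$, so that $\lambda=\mu/d$ with $\mu=1.35$. For arbitrarily large $N$, there is a simple $d$-regular graph $H$ on $N$ vertices whose nontrivial eigenvalues are at most $3\sqrt d$ in absolute value [10]. By the expander mixing lemma, for any vertex sets $S$ and $S'$, the number of adjacent ordered pairs in $S\times S'$ is

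$$d|S||S'|/N+O(N\sqrt d).\tag{11}$$

Let $G$ be the line graph of $H$. Then $n=dN/2$, and $B$ and $D$ are sets of edges of $H$.

The rules preserve the property that no edge of $B$ touches another edge of $B\cup D$. So each vertex of $H$ is *full* (it meets $B$), or *empty* (it meets neither set), or has *load* $j\ge1$ (it meets $j$ edges of $D$). Let $\ell$, $\ell'$ and $p_j$ be the fractions of vertices of these kinds.

Take $p_{\rm swap}=1/4$ first. Let $f(0)=0$, $f(1)=1$, $f(2)=1.6$ and $f(j)=1.92$ for $j\ge3$. Put

$$g_j=f(j)-f(j-1),\qquad\Phi=\sum_jf(j)p_j,\qquad\alpha=\mu\ell',\qquad\beta=\mu\ell.$$

By *drift* we mean the expected change in one step, multiplied by $(1+\lambda)n$. On this scale each edge of $H$ has removals at rate 1 and insertion attempts at rate $\lambda$. Using (11), and up to a total error $O(d^{-1/2})$ with an absolute constant, the drift of $\Phi$ has these contributions.

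- Removals contribute $-\sum_jp_jjg_j$.
- Attempts between a vertex of load $j$ and an empty vertex have rate $\alpha p_jN$. Each raises $N\Phi$ by $1+g_{j+1}$, except for swaps with $j=1$.
- A swap of that kind lowers $N\Phi$ by $1+g_i$, where $i$ is the load at the far end of the edge removed from $D$. At most $ip_iN$ vertices of load 1 have a far end of load $i$. So the terms $g_i$ contribute at least $-(\alpha/4)\sum_ip_iig_i$.
- Swaps between a vertex of load $j$ and a full vertex have rate $\beta p_jN/4$. Each raises $N\Phi$ by $g_{j+1}+f(2)+f(1)$.

An attempt on an edge of $D$ changes the state only if both its ends have load at most 2. There are at most $N$ such edges, so these attempts contribute $O(1/d)$. No other attempt lowers $\Phi$. The drift of $\Phi$ is therefore at least $\sum_jc_jp_j-O(d^{-1/2})$, where

$$c_j=-\Big(1+\frac\alpha4\Big)jg_j+\alpha(1+g_{j+1})+\frac\beta4(g_{j+1}+2.6)-\frac\alpha4(2+g_2)\mathbf 1\{j=1\}.$$

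In the same way, the drift of $\ell$ is $-\ell+\mu(1-\ell)^2+O(\Phi+d^{-1/2})$.

Let $\ell_0\in(0,1)$ solve $\ell_0=\mu(1-\ell_0)^2$. At $\ell=\ell_0$ and $\ell'=1-\ell_0$, we have $\beta=\alpha^2$ and $\alpha+\alpha^2=1.35$, so $\alpha>0.7649$. There

$$\begin{aligned}c_1&=-1+0.7\alpha+0.8\alpha^2,&c_2&=-1.2+1.02\alpha+0.73\alpha^2,\\c_3&=-0.96+0.76\alpha+0.65\alpha^2,&c_j&=\alpha+0.65\alpha^2\quad(j\ge4),\end{aligned}$$

and all of these exceed $0.001$. For $p_{\rm swap}=0$, take $f(1)=1$ and $f(j)=1.35$ for $j\ge2$. Then $c_j=-jg_j+\alpha(1+g_{j+1})$, which again exceeds $0.001$ at this point.

In both cases $\Phi/2\le\sum_jp_j\le\Phi$ and $\ell'=1-\ell-\sum_jp_j$. So there are absolute constants $\eta,K_1>0$ such that the drift of $\Phi$ is at least

$$\Phi\,(\eta-K_1|\ell-\ell_0|-K_1\Phi)-K_1d^{-1/2}.$$

Put $\gamma=K_1^2/(2\eta)$ and $Z=\ln\Phi-\gamma(\ell-\ell_0)^2$. The function $-\ell+\mu(1-\ell)^2$ has derivative at most $-1$ on $[0,1]$, and one step changes $\Phi$ and $\ell$ by $O(1/N)$. For $\Phi$ bounded away from zero, the drift of $Z$ is thus at least

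$$\eta-K_1|\ell-\ell_0|+2\gamma(\ell-\ell_0)^2-O\Big(\Phi+\frac1{\Phi\sqrt d}\Big)-o(1)$$

as $N\to\infty$. The first three terms total at least $3\eta/4$.

Choose $\Phi_0\in(0,1)$ small, then $d$ large, and then $N$ large. The drift of $Z$ is then at least $\eta/4$ whenever $\Phi_0e^{-\gamma-1}\le\Phi\le\Phi_0$. In particular this holds when $Z$ lies in the interval $[z_0-1,z_0]$, where $z_0=\ln\Phi_0-\gamma$.

With $d$ fixed, the increments of $Z$ from states with $Z\ge z_0-1$ are $O(1/N)$. Inside the interval their mean is $\Omega(1/N)$. So for a small constant $\theta>0$, $\exp(-\theta NZ)$ is a supermartingale while $Z$ stays in the interval. By optional stopping, each entry from above leads to an exit below with probability $e^{-\Omega(N)}$.

The process starts above $z_0$, and detection requires $\Phi=0$. There are at most $t$ entries in $t$ steps, so the probability of detection by then is at most $te^{-\Omega(N)}$. □

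**6. Proper colorings of a graph.** Here $\psi(c)=1$ and $\psi(c,c')=\mathbf 1\{c\ne c'\}$, so $\pi$ is uniform on the proper $k$-colorings.

THEOREM 4. *Fix $\Delta\ge3$ and $k\ge11\Delta/6$, or $\Delta\ge125$ and $k\ge1.809\Delta$. The conclusions of Theorem 1 hold for proper $k$-colorings of every graph of maximum degree at most $\Delta$.*

PROOF. Since $k\ge\Delta+2$, every node always has two available colors, which gives (A1). For (A2), give the nodes their target colors one at a time, first moving any neighbor that holds the wanted color to another available color.

Chen, Feng, Guo, Zhang and Zou [5], building on couplings of the flip dynamics [3, 25], prove (A3) in both ranges with $L$ depending only on $\Delta$ and $k$. It does not matter whether $x$ is required to be proper. Splitting each node outside $U$ into leaves, one for each neighbor in $U$, makes $x$ proper and costs a factor of at most $\Delta$ in $L$. □

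This is consistent with the $2.5\Delta$ barrier of [7]. That barrier concerns chains that treat one update at a time and never let the expected total list size grow. Our chain treats updates in groups, and (8) allows the uncertainty to grow within a step.

**7. The antiferromagnetic Potts model.** In the normalization of [14], the model at temperature $T>0$ has $\psi(c)=1$, $\psi(c,c)=e^{-2/T}$, and $\psi(c,c')=1$ for $c\ne c'$. Theorem 3 of [14] requires either $k\ge\Delta(\Delta+2)$ or a very high temperature. For $k\le\Delta$, its condition is $(1-e^{-2/T})\Delta<1/k$.

THEOREM 5. *Fix $\Delta\ge3$, $k\ge2$ and $T>0$ with $k>\frac{11}6(1-e^{-2/T})\Delta$. The conclusions of Theorem 1 hold for the antiferromagnetic Potts model on every graph of maximum degree at most $\Delta$.*

PROOF. All weights are positive, so (A1) and (A2) hold. Shao and Shi [22, Proposition 4.12] prove (A3) under this inequality, with $L$ depending only on $\Delta$, $k$ and $T$. □

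**8. Extensions and open problems.** Theorem 1 also gives an exact distributed sampler in the LOCAL model. The levels and classes can be found in $O(\log^*n)$ rounds [17]. Attach random choices to the steps at negative times. Node $v$ runs the bounding chain from time $-t$ to time 0, for $t=1,2,\ldots$, until it becomes known. This needs only the random choices within distance $O(t)$ of $v$, and fails with probability at most $2^{-t}$.

Every node outputs its color in the same CFTP sample. The joint output is therefore exactly $\pi$, and all nodes finish within $O(\log n)$ rounds with high probability. For the hard core model below $\lambda_c$, the exact distributed sampler of Feng and Yin [9] uses $O(\log^3n)$ rounds.

Our results fall short in two ways. First, the constants are far too large for practical use and grow rapidly with $\Delta$, so the chain of [14] remains preferable within its range. We do not know whether Theorem 2 holds with a constant depending only on $\lambda/\lambda_c$. Second, for colorings we do not reach $k=\Delta+2$, where the Gibbs sampler is now known to mix rapidly [19]. Any wider range for coupling independence with $k\ge\Delta+2$ would extend Theorem 4 at once.

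Finally, Theorem 3 shows that the original bounding chain must be changed in order to reach $\lambda_c$. We changed both the order of the updates and the way they are coupled and bounded. It is open whether either change alone is enough.
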